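\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Res}{Res}
\newcommand{\calA}{\mathscr{A}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\Aff}{\mathbf{A}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\FF}{\mathbf{F}}

\newtheorem{summary}{Theorem}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}
\numberwithin{equation}{subsection}

\title{Smoothing fat points by rational points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14B07, 14C05, 14G05}
\keywords{Smoothability, complete intersection, Weil restriction, border rank}

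\begin{document}

\begin{abstract}
We show that a zero-dimensional complete intersection supported at a
rational point need not be a limit of distinct rational points. For every
finite Galois extension $E/k$, of any field $k$, we construct one that becomes
such a limit over precisely the fields containing $E$. When $k$ is infinite,
any given $E$ can be forced in embedding dimension three.
\end{abstract}

\maketitle

\section*{Introduction}

This article is about the field that one needs in order to pull a fat point
apart into distinct points. Our main result is that this field can be any
finite Galois extension of the ground field, even when the fat point is a
complete intersection.

By a fat point over a field $k$ we mean a finite local $k$-algebra $A$ with
residue field $k$. Iarrobino \cite{Iarrobino} discovered that a fat point need
not deform to an \'etale algebra. Whether it does so is a geometric question:
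the answer is unchanged by extension of the ground field \cite{BJ}. Complete
intersections can always be smoothed, since their equations may be perturbed
freely.

One can ask for more, namely that all the points of the smoothing be rational.
We then call the smoothing \emph{split}. The smoothing that Hartshorne gave for
a monomial ideal is split \cite{Hartshorne}. Real fat points in the plane have
split smoothings, by Damon and Galligo \cite{DG}; see also de Boor and
Shekhtman \cite{dBS}. Split smoothings are what is needed to realise a finite
ring as the reduction of a subring of $\ZZ^n$. They are also what is needed to
carry the relation between smoothability and border rank, found by Bl\"aser and
Lysikov \cite{BL}, over to fields that are not algebraically closed.

The question is then whether the descent of smoothability has a split
counterpart: over which fields does every smoothable fat point have a split
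smoothing? For a complete intersection there is no visible obstruction. Its
support is a rational point, and the Hilbert scheme is smooth at the
corresponding point. Nevertheless, we have the following.

\begin{summary}\label{A}
Let $k$ be any field, and $E/k$ a finite Galois extension. There is a complete
intersection fat point $A$ over $k$ with the following property. For every
complete discrete valuation ring $O$ whose residue field $L$ contains $k$, the
algebra $A$ has a split smoothing over $O$ if and only if $E$ embeds in $L$
over $k$.
\end{summary}

The ring $O$ may have mixed characteristic and any ramification, and $k$ may
be finite. We obtain for every prime $p$ a complete intersection fat point over
$\FF_p$ that is not the reduction of any subring of any $\ZZ^n$. We also obtain
local algebras whose multiplication has minimal border rank over exactly the
fields containing $E$.

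The obstruction comes from the tangent directions in which the leading forms of
the equations vanish. Rational points cannot approach the origin along a
direction that is not rational. After a rescaling, each such direction imposes
a condition on the smoothing. We write down a system of forms for which these
conditions leave nothing but translations, and we place it on a Weil
restriction in order to make the directions irrational.

The number of variables in this construction grows with $[E:k]$. By a second
argument, using curves of small degree on a surface, we show that three
variables are enough to force the extension.

\begin{summary}\label{B}
Let $k$ be an infinite field, and $E/k$ a finite Galois extension. There is a
fat point $A=k[[x_1,x_2,x_3]]/(f_1,f_2,f_3)$ such that $E$ embeds in the residue
field of every $O$ over which $A$ has a split smoothing.
\end{summary}

The number three cannot be lowered, as the result of \cite{DG} and \cite{dBS}
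on plane fat points holds over every field (Proposition \ref{plane}). Hence,
over an infinite perfect field $k$, all complete intersection fat points in $n$
variables have split smoothings over $k[[t]]$ if and only if $n\leq 2$ or $k$
is algebraically closed.

\section{Split smoothings}

We begin by expressing split smoothings in terms of equations, and by disposing
of the plane case.

\subsection{Conventions}
Throughout, $O$ is a complete discrete valuation ring with maximal ideal
$\mm=(\pi)$, fraction field $K$, and residue field $L\supseteq k$. The
valuation is normalised by $\val(\pi)=1$. We let $\Omega$ be an algebraic
closure of $L$. A finite Galois extension $E/k$ is regarded as a subfield of
$\Omega$, so that $E$ embeds in $L$ over $k$ exactly when $E\subseteq L$.

\begin{defn}
Let $A$ be a fat point over $k$, of length $\mu$. A \emph{split smoothing} of
$A$ over $O$ is a finite flat $O$-algebra $\calA$ such that
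$\calA\otimes_OL\simeq A\otimes_kL$ and $\calA\otimes_OK\simeq K^{\mu}$.
\end{defn}

\begin{lemma}\label{equations}
Let $A=k[[x_1,\dots,x_n]]/(f_1,\dots,f_n)$, where the $f_i$ are polynomials,
and let $\calA$ be a split smoothing over $O$. Then
$\calA=O[[x]]/(F_1,\dots,F_n)$ for polynomials $F_i\in O[x]$ that reduce to
$f_i$. For any such presentation the following hold.
\begin{enumerate}
\item Let $O''$ be a complete discrete valuation ring dominating $O$. A common
zero of the $F_i$ with coordinates in the maximal ideal of $O''$ has
coordinates in $\mm$.
\item At every such zero the Jacobian determinant of the $F_i$ is non-zero.
\end{enumerate}
\end{lemma}

\begin{proof}
The ring $\calA$ is complete and local. Lifting the $x_i$ gives a map
$O[[x]]\to\calA$, which by Nakayama's lemma is surjective already on $O[x]$.
Any polynomial lifting $f_i$ maps into $\pi\calA$, so after subtracting $\pi$
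times a polynomial we get an element $F_i$ of the kernel $J$. Flatness gives
$J/\pi J=(f_1,\dots,f_n)$, hence the $F_i$ generate $J$.

A zero as in (1) is an $O$-algebra homomorphism $\calA\to O''$. It is induced by
one of the projections $K^\mu\to K$, which proves (1). Assertion (2) follows
from $\Omega^1_{\calA/O}\otimes_OK=0$.
\end{proof}

\begin{prop}\label{plane}
Over any field $k$, a fat point of embedding dimension at most two has a split
smoothing over $k[[t]]$.
\end{prop}

\begin{proof}
We adapt the usual proof that the variety of commuting pairs is irreducible
(\cite{MT}, \cite{Guralnick}). Let $X,Y$ be commuting $\mu\times\mu$ matrices
over $k$, with all eigenvalues in $k$. We claim that they are the values at
$t=0$ of commuting matrices $X(t),Y(t)$ over $k[t]_{(t)}$ that are
simultaneously diagonalisable over $k(t)$. We use induction on $\mu$, for all
fields at once.

If there are several joint eigenvalues, the pair decomposes and induction
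applies. So we may assume that $X$ and $Y$ are nilpotent. If $X$ is a single
Jordan block, then $Y=P(X)$ for a polynomial $P$, and we take
$X(t)=X+\operatorname{diag}(t,\dots,t^\mu)$ and $Y(t)=P(X(t))$.

Otherwise the centraliser of $X$, modulo its radical, is a product of matrix
algebras over $k$ whose sizes add up to at least two. Choose bases in which the
image of $Y$ is strictly upper triangular, and let $Z$ be an element of the
centraliser that maps to a diagonal idempotent different from $0$ and $1$. The
eigenvalues of $Y+tZ$ are $0$ and $t$, and both occur. By the first case,
applied over $k(t)$, the pair $(X,Y+tZ)$ has a deformation as claimed, in a new
variable $s$. Substituting $s=t^M$ with $M$ large proves the claim.

Now let $X,Y$ be multiplication by two generators of the maximal ideal of $A$.
By Nakayama's lemma the vector $1$ generates $A[[t]]$ as a module over
$\calA=k[[t]][X(t),Y(t)]$. Thus $\calA$ is free of rank $\mu$, with special
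fibre $A$. Its generic fibre is a $\mu$-dimensional algebra of diagonal
matrices.
\end{proof}

\section{Rescaling a smoothing}

Here we attach to a smoothing a deformation of the leading forms by terms of
lower degree, and we examine it near a point at infinity. Deformations of cones
by such terms go back to Pinkham \cite{Pinkham}.

\subsection{Terms of lower degree}\label{lower}
Let $\varphi=(\varphi_1,\dots,\varphi_c)$ be forms in $x_1,\dots,x_n$ over a
field, of degrees $d_i\geq2$. Let $T$ be the space of tuples of polynomials
$g=(g_1,\dots,g_c)$ with $\deg g_i<d_i$. We grade $T$ by saying that $g$ has
\emph{depth} $j\geq 1$ if each $g_i$ is a form of degree $d_i-j$. The subspace
$T^0$ of \emph{trivial} tuples is spanned by the tuples
$\partial\varphi/\partial x_a$ and by the tuples with all entries in the ideal
$(\varphi_1,\dots,\varphi_c)$. It is graded, and we fix a graded complement $U$.
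The same letters are used after extension of scalars.

\subsection{The situation}\label{situation}
Let $A$ and $\calA$ be as in Lemma \ref{equations}. Assume that, for
$i=1,\dots,c$, the polynomial $f_i$ is $\varphi_i$ plus terms of higher degree.
By the \emph{low part} of $F$ we mean the tuple formed by the terms of degree
less than $d_i$ in $F_i$, for $i\leq c$.

\begin{lemma}\label{rescale}
After adjoining a root of $\pi$ to $O$, we can choose the presentation of
$\calA$ so that one of the following holds.
\begin{enumerate}
\item The low part of $F$ is zero.
\item There is a non-zero $\rho\in\mm$ such that, for $i\leq c$, the polynomial
$\rho^{-d_i}F_i(\rho x)$ lies in $O[x]$ and reduces to $\psi_i=\varphi_i+g_i$,
where $g$ is a non-zero element of $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T_O$ be the module of tuples as in \ref{lower} with coefficients in $O$,
and lift $U$ to a graded direct summand $U_O$. For a vector $a$, and polynomials
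$H_{ij}$ of degree less than $d_i-d_j$, consider the class in $T_O/U_O$ of the
low part of
\[
F_i(x+a)+\sum_{j\leq c}H_{ij}(x)F_j(x+a),\qquad i\leq c .
\]
This is a polynomial function of $(a,H)$, and its reduction vanishes at the
origin. The differential of the reduction sends the coordinate directions of
$a$ to the partial derivatives of $\varphi$. It sends a homogeneous $H_{ij}$ to
the tuple with $i$'th entry $H_{ij}\varphi_j$, plus terms of smaller depth. So
the differential is surjective onto $T/U$. By Hensel's lemma the function has a
zero with coordinates in $\mm$. We change the presentation accordingly,
translating all of $F_1,\dots,F_n$, and then the low part lies in $U_O$.

If the low part is not zero, take the minimum of $\val(b)/j$, over all $j$ and
all coefficients $b$ of its component of depth $j$. The minimum is positive.
After adjoining a root of $\pi$ it is the valuation of an element $\rho$, and
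this element has the required properties.
\end{proof}

In case (1) we let $\rho$ be any non-zero element of $\mm$, and put
$\psi=\varphi$. In both cases $\psi_i^h(w,x)$ denotes the homogenisation of
$\psi_i$, so that $w=0$ is the hyperplane at infinity.

\subsection{The local ring at a direction}\label{chart}
Let $v\in\PP^{n-1}(\Omega)$ be a common zero of $\varphi_1,\dots,\varphi_c$.
Renumbering the variables we may write $v=(1,v_2,\dots,v_n)$. Let $O'$ be a
complete discrete valuation ring dominating $O$, with uniformiser $\pi$ and
residue field $\Omega$ \cite[$0_{\mathrm{III}}$, 10.3.1]{EGA}. Lift the $v_i$ to
$\tilde v_i\in O'$, and put
\[
B=O'[[s,w,u_2-\tilde v_2,\dots,u_n-\tilde v_n]]/(sw-\rho),\qquad
u=(1,u_2,\dots,u_n).
\]
The ring $B$ has dimension $n+1$. For $i\leq c$ the coefficients of $F_i$ in
degree $d_i-j$ are divisible by $\rho^j=s^jw^j$. Therefore
$F_i(su)=s^{d_i}F_i'$, with $F_i'$ in the maximal ideal of $B$, and
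\begin{equation}\label{reductions}
F_i'\equiv\psi_i^h(w,u) \bmod (\pi,s),\qquad
F_i'\equiv s^{-d_i}f_i(su) \bmod (\pi,w).
\end{equation}

\begin{lemma}\label{horizontal}
Assume that $v$ is not $L$-rational. Let $\pp\subset B$ be a prime ideal with
$\dim B/\pp=1$, containing $F_1(su),\dots,F_n(su)$. Then $\pi\in\pp$.
\end{lemma}

\begin{proof}
If not, the normalisation of $B/\pp$ is a complete discrete valuation ring
dominating $O$. In this ring $su$ is a zero of the $F_i$, and $s\neq0$ because
$sw=\rho$. By Lemma \ref{equations} the coordinates of $su$ lie in $O$. Those
of $u$ then lie in $K$ and are integral. Hence $v$ is $L$-rational.
\end{proof}

\begin{prop}\label{first order}
In the situation \ref{situation} assume that $c=n$. Then there is a non-trivial
$g\in T$, homogeneous for the depth, with the following property. If $v$ is a
zero of $\varphi$ that is not $L$-rational, and the Jacobian matrix
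$d\varphi(v)$ has rank $n-1$, then $g(v)$ lies in the image of $d\varphi(v)$.
\end{prop}

\begin{proof}
In case (1) of Lemma \ref{rescale} the origin would be a zero of $F$ with
vanishing Jacobian, contrary to Lemma \ref{equations}. So we are in case (2).
Let $g$ be the non-zero component of $\psi-\varphi$ of least depth, say $j$. It
lies in $U$, and hence is not trivial.

Let $v$ be as in the statement. As $\dim B=n+1$, some prime $\pp$ with
$\dim B/\pp=1$ contains $F_1',\dots,F_n'$. By Lemma \ref{horizontal} it contains
$\pi$. Then $x\mapsto su$ defines a homomorphism from $A$ to the domain $B/\pp$,
and since $x_1$ is nilpotent in $A$ we get $s\in\pp$. By \eqref{reductions} the
scheme $\psi^h=0$ has positive dimension at the point $w=0$, $u=v$.

The kernel of $d\varphi(v)$ is spanned by $v$, by Euler's formula. Therefore
$n-1$ of the equations $\psi_i^h(w,u)=0$ can be solved for $u$, and the solution
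has the form $u=v+w^j\xi+\cdots$. The remaining equation must vanish identically
on this solution. Taking the coefficient of $w^j$ in all the equations gives
$d\varphi(v)\xi+g(v)=0$.
\end{proof}

\section{A rigid system of forms}

The aim of this section is to produce forms, permuted by a given finite group,
for which the conditions of Proposition \ref{first order} have only trivial
solutions. This property plays the part that trivial negative tangents play in
\cite{IE} and \cite{Jelisiejew}.

\subsection{Edges}
Let $G$ be a non-trivial finite group. Choose $\delta\in\{4,5\}$ invertible in
$k$, and let $N$ be the prime $641$. The group $G$ acts on the set
$\Lambda=G\times\ZZ/N$ by left multiplication on the first factor. For
$(\sigma,a)\in\Lambda$ we put
\[
P_{\sigma,a}=\{(\sigma,a+i)\mid 1\leq i\leq\delta\},\qquad
Q_{\sigma,a}=\{(\sigma,a+2^i\delta)\mid 1\leq i\leq\delta\}.
\]
These sets are called \emph{edges}. The differences $(2^i-2^j)\delta$ with
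$i\neq j$ are distinct, and their absolute values lie between $2\delta$ and
$150$. It follows that
\begin{equation}\label{sidon}
\text{an edge $Q_{\sigma,a}$ meets any other edge in at most one element.}
\end{equation}
A subset of $\Lambda$ is \emph{independent} if it contains no edge, and
\emph{free} if its stabiliser in $G$ is trivial.

\subsection{The forms}\label{forms}
Take variables $z$ and $y_l$, for $l\in\Lambda$, and write
$y^J=\prod_{l\in J}y_l$. Our system $\varphi$ consists of the forms
\[
\varphi_l=y_l(y_l-z)\quad(l\in\Lambda),\qquad
\Phi=\sum_{(\sigma,a)\in\Lambda}\bigl(y^{P_{\sigma,a}}-y^{Q_{\sigma,a}}\bigr).
\]
There are as many forms as variables. The projective zeros of the quadrics are
the points $v_S$, for $S\subseteq\Lambda$, where $z=1$ and $y$ is the indicator
function of $S$. At such a point $\partial\varphi_l/\partial y_l=2y_l-1=\pm1$.
So if $\Phi(v_S)=0$, the matrix $d\varphi(v_S)$ has corank one. A tuple
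$((g_l),h)\in T$ then has its value in the image of this matrix if and only if
\begin{equation}\label{condition}
h=\sum_{l}(2y_l-1)\,g_l\,\partial_l\Phi\quad\text{at }v_S,
\end{equation}
where $\partial_l=\partial/\partial y_l$.

The \emph{reduction} of a form is the multilinear polynomial obtained by setting
$z=1$ and $y_l^2=y_l$. It is zero exactly when the form lies in the ideal of the
quadrics.

\begin{lemma}\label{coefficients}
Let $\Theta$ be a form of degree $m\leq\delta$ that vanishes at $v_S$ for all
free independent $S$. If $J$ is independent and has $m$ elements, then $y^J$ has
coefficient zero in the reduction of $\Theta$. If $m<\delta$, the reduction is
zero.
\end{lemma}

\begin{proof}
Let $J$ be independent with $|J|\leq\delta$, and suppose that the reduction has
degree at most $|J|$. At most $2\delta^2$ edges meet $J$, and
$2\delta^2+\delta<N$. So we can find $t\in\Lambda$ such that $J\cup\{t\}$ is
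independent, and no element of $J$ has the same second coordinate as $t$. For
$J'\subseteq J$ the set $J'\cup\{t\}$ is then free and independent. The
coefficient of $y^J$ equals
\[
\sum_{J'\subseteq J}(-1)^{|J\setminus J'|}\,\Theta(v_{J'\cup\{t\}})=0 .
\]
This gives the first assertion. Every set with fewer than $\delta$ elements is
independent, so the second follows by descending induction on the degree of the
reduction.
\end{proof}

\begin{prop}\label{rigid forms}
Let $((g_l),h)\in T$ be homogeneous of depth $j$, with coefficients in an
extension of $k$. Assume that \eqref{condition} holds for all free $S$ with
$\Phi(v_S)=0$. Then the tuple is trivial.
\end{prop}

\begin{proof}
If $S$ is independent, then $\Phi(v_S)=0$, and $\partial_l\Phi(v_S)=0$ for
$l\in S$. Hence Lemma \ref{coefficients} applies to
\[
\Theta=h+\sum_l g_l\,\partial_l\Phi ,
\]
after multiplying $h$ by $z$ to make the sum homogeneous.

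If $j\geq3$, the $g_l$ are zero, and the lemma shows that $h$ lies in the ideal
of the quadrics. If $j=2$, the $g_l$ are constants. Let $Q$ be one of the edges
$Q_{\sigma,a}$ that contain $l$. By \eqref{sidon} the coefficient of
$y^{Q\setminus\{l\}}$ in the reduction of $\Theta$ is $-g_l$. Thus all $g_l$
vanish, and we conclude as before.

Let $j=1$, and write $g_l=a_lz+\sum_ib_{li}y_i$. Fix $i\neq l$. There are
$\delta$ edges $Q_{\sigma,a}$ through $l$, and at most one of them contains $i$.
Let $Q$ be one that does not, and put $J=(Q\setminus\{l\})\cup\{i\}$. Every edge
other than $Q$ meets $J$ in at most $2<\delta-1$ elements. So $J$ is
independent, and the coefficient of $y^J$ in the reduction of $\Theta$ is
$-b_{li}$. Therefore $b_{li}=0$.

Trivial tuples satisfy \eqref{condition}. After adding
$\sum_la_l\partial_l\varphi$ we may therefore assume that $g_l=\beta_ly_l$. Now
$\sum_l\beta_ly_l\partial_l\Phi$ vanishes at $v_S$ for every independent $S$, so
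Lemma \ref{coefficients} puts $h$ in the ideal of the quadrics. We may assume
that $h=0$.

Finally take $S=P_{\sigma,a}\cup Q_{\tau,b}$ with $\sigma\neq\tau$. This set
contains exactly two edges, and $\Phi(v_S)=0$. It is free, since no element of
$G$ carries one of these edges to the other. Condition \eqref{condition} reads
\[
\sum_{l\in P_{\sigma,a}}\beta_l=\sum_{l\in Q_{\tau,b}}\beta_l .
\]
The left side is thus independent of $a$, which gives
$\beta_{\sigma,a}=\beta_{\sigma,a+\delta}$. As $N$ is prime,
$\beta_{\sigma,a}=\beta_\sigma$ depends only on $\sigma$. The equation becomes
$\delta\beta_\sigma=\delta\beta_\tau$. So all the $\beta_l$ are equal, and the
tuple is a multiple of $\partial\varphi/\partial z$.
\end{proof}

\section{Fat points on a Weil restriction}

We now take $G=\Gal(E/k)$, descend the forms of the previous section, and prove
Theorem \ref{A}.

\subsection{The algebra}\label{algebra}
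Assume that $E\neq k$, and let $e_1,\dots,e_m$ be a basis of $E$ over $k$. Let
$k[x]$ be the polynomial ring in $z$ and the variables $x_{i,a}$, for
$1\leq i\leq m$ and $a\in\ZZ/N$. This is the coordinate ring of
$\Aff^1\times\Res_{E/k}\Aff^N$, where $\Res$ denotes the Weil restriction
\cite[7.6]{BLR}. Together with $z$, the linear forms
\[
y_{\sigma,a}=\sum_i\sigma(e_i)\,x_{i,a}
\]
are coordinates over $E$. The action of $G$ on coefficients permutes them as it
permutes $\Lambda$. Hence $\Phi\in k[x]$, and by Galois descent the $E$-span of
the $\varphi_l$ has a basis $q_1,\dots,q_{mN}$ in $k[x]$. We define
\[
A=k[[x]]/(q_1,\dots,q_{mN},\ \Phi+z^{\delta+1}).
\]
The quadrics cut out finitely many lines, and the last equation vanishes
identically on none of them. So $A$ is a complete intersection fat point. When
$E=k$ we let $A=k$.

\begin{thm}\label{exact}
The algebra $A$ has a split smoothing over $O$ if and only if $E\subseteq L$.
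\end{thm}

\begin{proof}
Assume that $E\not\subseteq L$. Then $H=\Gal(EL/L)$ is a non-trivial subgroup of
$G$. At an $L$-rational point we have $\gamma(y_{\sigma,a})=y_{\gamma\sigma,a}$
for $\gamma\in H$. So if $v_S$ is $L$-rational, the set $S$ is stable under $H$,
and in particular it is not free. Given a split smoothing, Proposition
\ref{first order} would yield a non-trivial homogeneous tuple satisfying
\eqref{condition} for all free $S$ with $\Phi(v_S)=0$. Here we use that its
conclusion is unaffected by a linear change, over $\Omega$, of the coordinates
and of the quadrics. This contradicts Proposition \ref{rigid forms}.

Assume now that $k\neq E\subseteq L$. Then $A\otimes_kL$ is defined by the
$\varphi_l$ and $\Phi+z^{\delta+1}$, which have integer coefficients. Choose
$c_0\in\mm$ such that $\Phi(v_S)+c_0$ is non-zero in $O$ for every $S$, and
choose $M$ larger than twice the valuation of each of these elements. Put
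\[
F=z^{\delta+1}+\Phi+c_0z^\delta+\sum_{i=1}^{\delta}\pi^{Mi^2}z^{\delta-i},
\qquad \calA=O[[z,y]]/\bigl((\varphi_l)_{l\in\Lambda},F\bigr).
\]
The equations form a regular sequence together with $\pi$, so $\calA$ is finite
and flat, with special fibre $A\otimes_kL$. Since $F$ has a non-zero constant
term, $z$ is invertible in $\calA\otimes_OK$. The idempotents $y_l/z$ decompose
this ring as the product of the rings $(O[[z]]/(F_S))\otimes_OK$, where
$F_S(z)=F(zv_S)$. With $\lambda=\val(\Phi(v_S)+c_0)$, the Newton polygon of $F_S$
shows that its roots have the valuations
\[
\lambda<M-\lambda<3M<5M<\dots<(2\delta-1)M .
\]
As these are distinct, $F_S$ is a product of distinct linear factors over $O$.
Thus the smoothing is split.
\end{proof}

\begin{cor}\label{galois}
Assume that $O$ has residue field $k$. Let $\calA$ be a finite flat $O$-algebra
with special fibre $A$ and \'etale generic fibre, and let $K'/K$ be the splitting
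field of the generic fibre. Then the residue field of $K'$ contains $E$, and
$\Gal(E/k)$ is a quotient of $\Gal(K'/K)$.
\end{cor}

\begin{proof}
Over the valuation ring of $K'$ the smoothing is split. The group $\Gal(K'/K)$
maps onto the automorphism group of the residue field extension, which is
normal.
\end{proof}

\begin{cor}
For every prime $p$ there is a complete intersection fat point over $\FF_p$ that
is not isomorphic to $R/pR$ for any $n$ and any subring $R\subseteq\ZZ^n$.
\end{cor}

\begin{proof}
Take $E=\FF_{p^2}$. For such a ring $R$ the algebra $R\otimes\mathbf{Q}$ is a
subalgebra of $\mathbf{Q}^n$, hence a product of copies of $\mathbf{Q}$. So
$R\otimes\ZZ_p$ would be a split smoothing over $\ZZ_p$.
\end{proof}

\subsection{Border rank}
A tensor has \emph{border rank at most $r$ over $L$} if it is the reduction of a
tensor over $L[[t]]$ that has rank at most $r$ over $L((t))$; compare
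\cite[Chapter 15]{BCS}. The multiplication of a unital algebra of dimension $\mu$
has border rank at least $\mu$.

\begin{cor}
Let $\mu$ be the length of $A$, and $L$ an extension of $k$. The multiplication
of $A$ has border rank $\mu$ over $L$ if and only if $E\subseteq L$.
\end{cor}

\begin{proof}
The multiplication of a split smoothing over $L[[t]]$ has generic rank $\mu$.
For the converse we argue as in \cite{BL}. Let $b$ be a bilinear operation on
$A\otimes_kL[[t]]$, of generic rank at most $\mu$, that reduces to the
multiplication. The maps $\alpha=b(-,1)$ and $\beta=b(1,-)$ reduce to the
identity, and the product $x*y=b(\alpha^{-1}x,\beta^{-1}y)$ has the unit
$b(1,1)$. Over $L((t))$ write $x*y=\sum_{i=1}^\mu\lambda_i(x)\lambda_i'(y)c_i$.
The existence of a unit forces the $c_i$ to be a basis, and $\lambda_i$ and
$\lambda_i'$ to be non-zero multiples of the $i$'th vector of the dual basis. So
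$*$ defines a split smoothing, and the theorem applies.
\end{proof}

\section{Cones over conjugate curves}

In three variables we shall use a different kind of rigidity. We construct a cone
of lines that cannot be deformed while keeping certain small groups of lines
apart from the others. From now on $k$ is infinite, $G=\Gal(E/k)$, and
$m=[E:k]\geq2$.

\subsection{The plane curve}\label{curve}
Write $E=k(\theta)$, and put $\nu=2m^2$ and $d=m\nu$. For $\sigma\in G$ let
$Y_\sigma\subset\PP^2$ be the geometrically integral curve
$x_2x_3^{\nu-1}=\sigma(\theta)x_1^\nu$. Let $\varphi_1\in k[x_1,x_2,x_3]$ be the
product of these equations, defining the union $Y$. The points $(0:0:1)$ and
$(0:1:0)$ are singular on $Y$. At any other point of $Y$ the function
$x_2x_3^{\nu-1}/x_1^\nu$ has as its value a conjugate of $\theta$. Hence
\begin{equation}\label{no points}
\text{if $E\not\subseteq L$, then no smooth point of $Y$ is $L$-rational.}
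\end{equation}
A \emph{block} is a family of points
$(t_\sigma:\sigma(\theta)t_\sigma^\nu:1)$, one on each $Y_\sigma$. Blocks are
parametrised by the affine space $\Res_{E/k}\Aff^1$.

For $e>d$ let $V_e$ be the space of forms of degree $e$ modulo $\varphi_1$, and
put
\[
r_e=\nu e-\nu(d-3)/2 .
\]

\begin{lemma}\label{interpolation}
Evaluation at $r_e$ general blocks is an isomorphism from $V_e$ onto affine space
of dimension $mr_e$.
\end{lemma}

\begin{proof}
The evaluations at the affine points of $j$ of the curves $Y_\sigma$ span a
subspace of $V_e^*$. Its dimension is the value at $e$ of the Hilbert function of
a plane curve of degree $j\nu$, that is
\[
j\bigl(\nu e-\nu(j\nu-3)/2\bigr)\geq jr_e,
\]
with equality for $j=m$. Rado's theorem \cite{Rado} says that a finite family of
subsets of a vector space has linearly independent representatives, provided that
any $i$ of the subsets span a space of dimension at least $i$. We apply it to
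$r_e$ copies of the set of evaluations on each $Y_\sigma$. This gives $r_e$
blocks with the asserted property, which is an open condition.
\end{proof}

\subsection{The parameter space}\label{parameter}
Put $r=r_e-1$, with $e>d+1$. For $r$ general blocks, the elements of $V_e$ that
vanish on them form a space of dimension $m$. No non-zero element of $V_{e-1}$
vanishes on them, since $r\geq r_{e-1}$. Let $W$ be the variety of such
$r$-tuples of blocks, together with a $\varphi_2\in V_e$ vanishing on them. It is
a vector bundle over an open subset of an affine space over $k$, so $W(k)$ is
dense in $W$.

We have $\dim W=\dim V_e$. By the lemma, at a general point of $W$ the form
$\varphi_2$ vanishes on no $Y_\sigma$. Therefore $W\to V_e$ is generically finite
and dominant. By Bertini's theorem we may shrink $W$ so that the blocks are
disjoint, and $\varphi_1=\varphi_2=0$ is a transversal intersection $\Gamma$.

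Let $\psi_1,\psi_2$ be polynomials over an algebraically closed field, with
leading forms $\varphi_1,\varphi_2$. The curve $C\subset\PP^3$ that they define
meets the plane at infinity transversally in $\Gamma$. So $C$ is generically
reduced, each point of $\Gamma$ lies on one irreducible component, and the degree
of a component is the number of its points at infinity. We say that $C$
\emph{separates the blocks} if every component that meets one of the $r$ blocks
has all its points at infinity in that block.

\begin{prop}\label{rigid cone}
For $e$ large, a general point of $W$ has the following property. If $C$
separates the blocks, then there is a vector $a$ such that
$\psi_1=\varphi_1(x-a)$, and $\psi_2-\varphi_2(x-a)$ is a multiple of $\psi_1$.
\end{prop}

\begin{proof}
All degrees involved are bounded, so the property is constructible on $W$, and it
suffices to prove it at the generic point. We work in an algebraically closed
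field of infinite transcendence degree over $k$. The $mr$ parameters of the
blocks are algebraically independent over $k$.

The polynomial $\psi_1$ is defined over an algebraically closed field $k_1$ of
transcendence degree at most $b=\binom{d+2}{3}$ over $k$. Hence we can select
$r-b$ blocks whose parameters are, all together, algebraically independent over
$k_1$. We call the points of these blocks \emph{generic}. Let $S\subset\PP^3$ be
the surface defined by $\psi_1$. Its curve at infinity is the reduced curve $Y$,
so each $Y_\sigma$ lies on a unique component $S_\sigma$ of $S$.

We first show that the component $D$ of $C$ through a generic point
$v\in Y_\sigma$ is a line. It lies on $S_\sigma$, is not contained in the
singular locus, and has degree at most $m$. Suppose that it has two points at
infinity. Then its field of definition has transcendence degree at least two
over $k_1$. Let $\tilde D$ be its strict transform on a resolution of $S_\sigma$
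defined over $k_1$, and let $o$ be a point of $\tilde D$ that is generic over
this field of definition. The pair $(\tilde D,o)$ has transcendence degree at
least three over $k_1$, and $o$ has at most two. So an automorphism fixing
$k_1(o)$ moves $\tilde D$ to a different curve through $o$. The two curves are
numerically equivalent, as $k_1$ is algebraically closed. Thus $\tilde D^2\geq1$.
With $H$ the hyperplane class, the Hodge index theorem gives
\[
2m^2\leq H^2\leq H^2\cdot\tilde D^2\leq(H\cdot\tilde D)^2\leq m^2,
\]
which is absurd. So $D$ is a line, and we denote it by $\ell_v$.

The specialisations of $\ell_v$ over $k_1$ cover $S_\sigma$. Each of them meets
$Y_\sigma$, and none lies at infinity, because $Y$ contains no line. So the curve
at infinity of $S_\sigma$ is $Y_\sigma$, and the $S_\sigma$ are distinct surfaces
of degree $\nu$. A point lying on infinitely many lines of $S_\sigma$ is a vertex
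of $S_\sigma$. There is at most one vertex, and if there is one it is
$k_1$-rational.

Next we show that $S$ is a cone. Fix $\sigma\neq\tau$. The curve $C\cap S_\tau$,
cut out on $S_\tau$ by $\psi_2$, has degree $\nu e$. It consists of the lines
through the generic points of $Y_\tau$, and a curve $C'$ of degree
\[
b'=\nu e-(r-b)=\nu(d-3)/2+1+b .
\]
No component of $C'$ lies on $S_\sigma$, as one sees at infinity. Hence
$C'\cap S_\sigma$ has at most $\nu b'$ points. This number does not depend on
$e$, and we take $e$ so large that $r-b>\nu b'$.

Let $v\in Y_\sigma$ be generic, and let $o\in\ell_v\cap S_\tau$. The line
$\ell_v$, and hence $o$, is algebraic over $k_1(v)$. Suppose that $o$ is not
$k_1$-rational. Then $k_1(o)$ and $k_1(v)$ have the same algebraic closure. The
point $o$ cannot lie on $\ell_{v'}$ for a generic $v'\in Y_\tau$, since $v'$
would then be algebraic over $k_1(o)$. Therefore $o\in C'\cap S_\sigma$, and
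different $v$ give different points $o$.

By the choice of $e$ there is consequently a generic $v\in Y_\sigma$ for which
all points of $\ell_v\cap S_\tau$ are $k_1$-rational. Such a point $a$ is not at
infinity. The surface $S_\sigma$ contains the lines joining $a$ to all
specialisations of $v$, so $a$ is the vertex of $S_\sigma$. In particular $a$ is
the only point of $\ell_v\cap S_\tau$. Expand the equation of $S_\tau$ around
$a$. Its homogeneous components of degree less than $\nu$ vanish at $v$, hence on
$Y_\sigma$, and so they are zero. Thus $a$ is also the vertex of $S_\tau$. This
holds for all $\tau$, and we get $\psi_1=\varphi_1(x-a)$.

Now let $v\in Y_\sigma$ belong to any one of the $r$ blocks. The component of $C$
through $v$ lies on $S_\sigma$, and the block has only one point on $Y_\sigma$. So
this component is a line. It passes through $a$, since otherwise its projection
from $a$ would be a line in $Y_\sigma$. It follows that all homogeneous
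components of $\psi_2(x+a)$ vanish on the blocks. Those of degree less than $e$
are multiples of $\varphi_1$, as we see from \ref{parameter} after multiplying
them by powers of $x_3$.
\end{proof}

\section{Fat points in three-space}

It remains to choose a third equation that forces any split smoothing to separate
the blocks.

\subsection{The algebra}
Fix a $k$-rational point of $W$ with the property of Proposition
\ref{rigid cone}, and represent $\varphi_2$ by a form over $k$. Let
$\Gamma_1,\dots,\Gamma_r$ be the blocks, and $\Gamma_0$ the rest of $\Gamma$.
These are defined over $k$. For $M$ large there are forms $h_i$ over $k$, of
degree $M+i$, that vanish on $\Gamma\setminus\Gamma_i$ and at no point of
$\Gamma_i$. Put $f_3=h_0+\dots+h_r$, and
\[
A=k[[x_1,x_2,x_3]]/(\varphi_1,\varphi_2,f_3).
\]
For $v\in\Gamma_i$ we have $f_3(sv)=h_i(v)s^{M+i}$, so $A$ is a fat point.

\begin{lemma}\label{orders}
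Assume that $E\not\subseteq L$, and that $A$ has a split smoothing over $O$. Apply
Lemma \ref{rescale} with $c=2$, and let $C$ be the curve over $\Omega$ defined by
$\psi_1,\psi_2$. Let $D$ be the component of $C$ through a point $v\in\Gamma_i$,
and let $O_D$ be the local ring of
\[
O'[x]/\bigl(\rho^{-d}F_1(\rho x),\ \rho^{-e}F_2(\rho x)\bigr)
\]
at the generic point of $D$. Then $F_3(\rho x)$ equals $\rho^{M+i}$ times a unit
in $O_D$.
\end{lemma}

\begin{proof}
We use the notation of \ref{chart}. As $\Gamma$ is transversal, the equations
$F_1'=F_2'=0$ can be solved for $u_2,u_3$, and
\[
R=B/(F_1',F_2')\simeq O'[[s,w]]/(sw-\rho).
\]
This is a normal domain of dimension two. Its height one primes containing $\pi$
are $\mathfrak a=(\pi,w)$ and $\mathfrak b=(\pi,s)$, and $\pi$ is a uniformiser
at both. The divisor of $s$ is $\val(\rho)\,\mathfrak b$.

Modulo $\mathfrak a$ we have $u=v$, by \eqref{reductions}. So $F_3(su)$ reduces
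to $h_i(v)s^{M+i}\neq0$. By \eqref{no points} and Lemma \ref{horizontal}, the
divisor of $F_3(su)$ is therefore $\kappa\,\mathfrak b$ for some integer $\kappa$.
Hence $F_3(su)^{\val(\rho)}$ is a unit times $s^\kappa$. Reducing modulo
$\mathfrak a$ gives $\kappa=(M+i)\val(\rho)$.

The ring $R/\mathfrak b$ is the completed local ring of $C$ at $v$. So
$x\mapsto u/w$ defines a local homomorphism $O_D\to R_{\mathfrak b}$, and it
sends $F_3(\rho x)$ to $F_3(su)$. Since $C$ is generically reduced, $\pi$
generates the maximal ideal of $O_D$. It follows that $F_3(\rho x)$ is a unit
times $\pi^\kappa$ in $O_D$.
\end{proof}

\begin{thm}
If $A$ has a split smoothing over $O$, then $E\subseteq L$.
\end{thm}

\begin{proof}
Suppose that there is a split smoothing, and that $E\not\subseteq L$. Consider
first case (1) of Lemma \ref{rescale}, where $\rho$ is at our disposal. If
$F_3(0)\neq0$, choose $\rho$ with $\val(\rho)>\val(F_3(0))$. Then $F_3(\rho x)$ is
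$F_3(0)$ times a unit in $O_D$, contrary to Lemma \ref{orders}. If $F_3(0)=0$, the
origin is a zero of $F$ with vanishing Jacobian, contrary to Lemma
\ref{equations}.

So we are in case (2), and $g=\psi-\varphi$ is a non-zero element of $U$. By Lemma
\ref{orders} a component of $C$ cannot meet two different sets $\Gamma_i$. Thus $C$
separates the blocks, and Proposition \ref{rigid cone} gives
\[
\psi_1=\varphi_1(x-a),\qquad \psi_2=\varphi_2(x-a)+h\psi_1,
\]
with $\deg h<e-d$. The component of $g$ of depth one is then trivial, and it is
zero because $U$ is graded. Evaluating it at $v\in\Gamma$ gives $d\varphi(v)a=0$.
By transversality $a$ is proportional to $v$, for every $v\in\Gamma$, and so
$a=0$. But then $g=(0,h\varphi_1)$ is trivial, which is a contradiction.
\end{proof}

This proves Theorem \ref{B}, the case $E=k$ being vacuous.

\begin{rem}
The proof of Corollary \ref{galois} applies to this algebra as well. There is for
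instance a complete intersection fat point in $\Aff^3_{\mathbf{Q}}$ that has no
smoothing over $\mathbf{Q}[[t]]$ with a solvable Galois group.
\end{rem}

\begin{rem}
Theorem \ref{B} is weaker than Theorem \ref{A} in two respects. It does not cover
finite fields. It also does not assert that $E$ is sufficient, since the points of
$\Gamma_0$ need not be rational over $E$. We do not know whether Theorem \ref{A}
holds in embedding dimension three.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BL} M.~Bl\"aser and V.~Lysikov, \emph{On degeneration of tensors and
algebras}, Mathematical Foundations of Computer Science (MFCS 2016), LIPIcs
\textbf{58}, 2016.

\bibitem{dBS} C.~de Boor and B.~Shekhtman, \emph{On the pointwise limits of
bivariate Lagrange projectors}, Linear Algebra Appl. \textbf{429} (2008),
311--325.

\bibitem{BLR} S.~Bosch, W.~L\"utkebohmert and M.~Raynaud, \emph{N\'eron models},
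Springer, 1990.

\bibitem{BJ} J.~Buczy\'nski and J.~Jelisiejew, \emph{Finite schemes and secant
varieties over arbitrary characteristic}, Differential Geom. Appl. \textbf{55}
(2017), 13--67.

\bibitem{BCS} P.~B\"urgisser, M.~Clausen and M.~A.~Shokrollahi, \emph{Algebraic
complexity theory}, Springer, 1997.

\bibitem{DG} J.~Damon and A.~Galligo, \emph{A topological invariant for stable map
germs}, Invent. Math. \textbf{32} (1976), 103--132.

\bibitem{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique
III, premi\`ere partie}, Publ. Math. IH\'ES \textbf{11} (1961).

\bibitem{Guralnick} R.~Guralnick, \emph{A note on commuting pairs of matrices},
Linear and Multilinear Algebra \textbf{31} (1992), 71--75.

\bibitem{Hartshorne} R.~Hartshorne, \emph{Connectedness of the Hilbert scheme},
Publ. Math. IH\'ES \textbf{29} (1966), 5--48.

\bibitem{Iarrobino} A.~Iarrobino, \emph{Reducibility of the families of
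$0$-dimensional schemes on a variety}, Invent. Math. \textbf{15} (1972), 72--77.

\bibitem{IE} A.~Iarrobino and J.~Emsalem, \emph{Some zero-dimensional generic
singularities; finite algebras having small tangent space}, Compositio Math.
\textbf{36} (1978), 145--188.

\bibitem{Jelisiejew} J.~Jelisiejew, \emph{Elementary components of Hilbert schemes
of points}, J. London Math. Soc. \textbf{100} (2019), 249--272.

\bibitem{MT} T.~S.~Motzkin and O.~Taussky, \emph{Pairs of matrices with property
$L$. II}, Trans. Amer. Math. Soc. \textbf{80} (1955), 387--401.

\bibitem{Pinkham} H.~Pinkham, \emph{Deformations of algebraic varieties with $G_m$
action}, Ast\'erisque \textbf{20} (1974).

\bibitem{Rado} R.~Rado, \emph{A theorem on independence relations}, Quart. J.
Math. Oxford \textbf{13} (1942), 83--89.

\end{thebibliography}

\end{document}
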